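\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\I}{I}
\DeclareMathOperator{\LW}{LW}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ev}{ev}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\hb}{\bar{\mathfrak{h}}}
\newcommand{\hr}{\hat{\mathfrak{h}}}

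\title{Long columns and the Loehr--Warrington formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kim and Oh that relates the Macdonald piece
polynomial $\I_{\mu,\lambda,k}$ to $\nabla s_{\tilde\lambda}$ and to the
Loehr--Warrington formula. The main step is to let the columns of $\mu$ grow. The
Garsia--Haiman--Tesler identity and the Haglund--Haiman--Loehr formula then have
$t$-adic limits that can be read off directly, and equating the limits describes
$\nabla$ by tuples of chains in a unit interval order. The argument uses no column
exchange rule, no elliptic Hall algebra and no earlier shuffle theorem.
\end{abstract}

\maketitle

\section{Introduction}

Kim and Oh \cite{KO24} showed that certain linear combinations of Macdonald
polynomials encode both sides of the Loehr--Warrington conjecture. The purpose of this
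paper is to prove their theorem, and with it the conjecture, by a much shorter route.
We begin with the objects involved and the proofs already known.

\subsection{Macdonald piece polynomials}
Let $\Ht_\mu[X;q,t]$ be the modified Macdonald polynomial, put
$T_\mu=\prod_{(i,j)\in\mu}t^{i-1}q^{j-1}$, and define $\nabla$ by
$\nabla\Ht_\mu=T_\mu\Ht_\mu$. The science fiction conjecture of Bergeron and Garsia
\cite{BG99} describes intersections of Garsia--Haiman modules by linear combinations of
the $\Ht_\nu$, where $\nu$ is a fixed partition with one corner removed. Kim, Lee and Oh
\cite{KLO25} found $\nabla e_n$ inside these combinations. Removing several corners at
once leads to the following definition from \cite{KO24}.

Let $\mu$ have corners $c_1,\dots,c_n$, and let $1\le k<n$. For $S\subseteq[n]$, let
$\mu^S$ be $\mu$ with the corners $c_i$, $i\in S$, removed. Put
$z_i=T_{\mu^{\{i\}}}/T_\mu$ and $z_S=\sum_{i\in S}z_i$. For a partition $\lambda$ inside
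the rectangle $R(n,k)=((n-k)^k)$, the \emph{Macdonald piece polynomial} is
\begin{equation}\label{eq:I}
 \I_{\mu,\lambda,k}=(-1)^{|\lambda|}\sum_{S\in\binom{[n]}{k}}
 \frac{s_\lambda[z_S]\prod_{j\in S^c}z_j}{\prod_{i\in S,\,j\in S^c}(z_j-z_i)}\,\Ht_{\mu^S}.
\end{equation}
We write $\tilde\lambda\subseteq R(n,n-k)$ for the conjugate of
$(n-k-\lambda_k,\dots,n-k-\lambda_1)$.

\subsection{The Loehr--Warrington conjecture}
Loehr and Warrington \cite{LW08} predicted that $\nabla s_\lambda$ is, up to sign, a
generating function $\LW_\lambda$ for nested labeled Dyck paths. For a single column
$\lambda$ this is the shuffle theorem of Carlsson and Mellit \cite{CM18}.

The first proof, by Blasiak, Haiman, Morse, Pun and Seelinger \cite{BHMPS25}, works in
the elliptic Hall algebra. The second, in \cite{KO24}, evaluates a skewing of
\eqref{eq:I} in two ways. One evaluation uses the Garsia--Haiman--Tesler (GHT) identity.
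The other uses the Haglund--Haiman--Loehr (HHL) formula for rearranged columns, deformed
Macdonald polynomials of filled diagrams, and a column exchange rule. A third proof, by
Kim and Oh \cite{KO26a}, starts from Mellit's compositional rational shuffle theorem
\cite{Mel21}. The first and third proofs also cover higher powers of $\nabla$, which we
do not consider. The later preprint \cite{KO26b} is on a neighboring subject, and we
have not compared our argument with it.

\subsection{Main results}
We prove the following statement, which is \cite[Theorem 1.2]{KO24}. The definitions of
$\adj$ and $\LW$ are in Section~\ref{sub:LW}.

\begin{thm}\label{thm:main}
Let $\mu$ be a partition with $n$ corners, let $1\le k<n$, and let
$\lambda\subseteq R(n,k)$. Put $N_0=|\mu|-|\tilde\lambda|-k$.
\begin{enumerate}[(a)]
\item If $N>N_0$, then $e_N^\perp\I_{\mu,\lambda,k}=0$.
\item $T_{\mu^{[n]}}^{-1}\,e_{N_0}^\perp\I_{\mu,\lambda,k}=\nabla s_{\tilde\lambda}$.
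In particular, the left side does not depend on $\mu$.
\item $T_{\mu^{[n]}}^{-1}\,e_{N_0}^\perp\I_{\mu,\lambda,k}
=(-1)^{\adj(\tilde\lambda)}\LW_{\tilde\lambda}$.
\end{enumerate}
\end{thm}

\begin{corollary}[The Loehr--Warrington conjecture]\label{cor:LW}
For every partition $\lambda$, $\nabla s_\lambda=(-1)^{\adj(\lambda)}\LW_\lambda$.
\end{corollary}

We reverse the order of deduction in \cite{KO24}: we prove
Corollary~\ref{cor:LW} directly, and (c) then follows from (b). Thus the sum over $S$ in
\eqref{eq:I} is never analyzed combinatorially. The link between $\nabla$ and
combinatorics is the next formula, whose terms are also defined in
Section~\ref{sub:LW}.

\begin{thm}\label{thm:chain}
For nonnegative integers $\alpha_1,\dots,\alpha_r$,
\[
 \nabla\prod_{j=1}^r h_{\alpha_j}\Big[\frac{X}{1-t}\Big]
 =\sum_{L}q^{\dinv(L)}t^{\area(L)}x^L,
\]
where $L=(L_1,\dots,L_r)$ runs over tuples of chains in $\PP$ with $|L_j|=\alpha_j$.
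\end{thm}

The statement of Theorem~\ref{thm:chain} is not new. Up to a plethystic substitution, it
is the first-power case of a formula of Carlsson and Mellit \cite[Theorem A]{CM20}, who
prove it by triangularity and by counting bundles. We do not use their result. We show
that it is the limit of the GHT and HHL formulas for a single partition with $r$ long
columns. This limit and a level shift (Section~\ref{sec:c}) replace Sections 5 and 6 of
\cite{KO24}. A second simplification is the short proof of Lemma~\ref{lem:move}, which
replaces the extra involution and the induction on determinants in
\cite[Section 4.4]{KO24}.

The remaining ingredients are known, and we credit and prove each one where it occurs.
Apart from standard facts about symmetric functions and Macdonald polynomials, we quote
only the GHT identity and the original HHL formula. Both are also inputs of \cite{KO24}.

\subsection{Organization}
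Section~\ref{sec:prelim} states the two quoted results, and Section~\ref{sec:ab} proves
parts (a) and (b). Section~\ref{sec:LW} writes $\LW_\lambda$ as a determinant of chain
generating functions. Section~\ref{sec:long} proves Theorem~\ref{thm:chain}, and
Section~\ref{sec:c} uses it to evaluate the determinant.

\section{Preliminaries}\label{sec:prelim}

\subsection{Symmetric functions}
Diagrams are drawn in French notation, with the cell $(i,j)$ in row $i$ and column $j$.
The arm and leg of a cell count the cells to its right and above it. We follow
\cite{Mac95} for symmetric functions, take coefficients in $\mathbb{Q}(q,t)$, and use
brackets for plethystic substitution. We set $h_a=e_a=0$ for $a<0$, and $f^\perp$ is the
adjoint of multiplication by $f$ for the Hall inner product. The operator $\nabla$ always
acts on the alphabet $X$. We regard $\mathbb{Q}(q,t)$ as a subfield of
$\mathbb{Q}(q)((t))$. Limits are $t$-adic and are taken on the coefficient of each
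monomial in $X$. Put
\[
 M=(1-q)(1-t),\qquad B_\mu=\sum_{(i,j)\in\mu}t^{i-1}q^{j-1},\qquad
 \overline{B}_\mu=\sum_{(i,j)\in\mu}t^{1-i}q^{1-j}.
\]
The $\Ht_\nu$ are an orthogonal basis for
$\langle f,g\rangle_*=\langle f,\omega g[MX]\rangle$. With
$w_\nu=\langle\Ht_\nu,\Ht_\nu\rangle_*$, the Cauchy identity and the reversal symmetry are
\begin{equation}\label{eq:standard}
 e_m\Big[\frac{XY}{M}\Big]=\sum_{\nu\vdash m}\frac{\Ht_\nu[X]\Ht_\nu[Y]}{w_\nu},
 \qquad \omega\Ht_\mu[X;q^{-1},t^{-1}]=T_\mu^{-1}\Ht_\mu[X;q,t];
\end{equation}
see \cite{GT96} and \cite[Chapter 2]{Hag08}.

\subsection{The GHT identity and the HHL formula}
Let $f[X-\epsilon]$ be the image of $f$ under $p_a\mapsto p_a-(-1)^a$, and put
$\Pi'_f=\nabla^{-1}(f[X-\epsilon])$.

\begin{thm}[{\cite[Theorem I.2]{GHT99}}]\label{thm:GHT}
For every symmetric function $f$ and every partition $\mu$,
\[
 \langle f,\Ht_\mu[X+1]\rangle_*=\Pi'_f[MB_\mu-1].
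\]
\end{thm}

Let $\sigma\colon\mu\to\mathbb{Z}_{\ge0}$ be a filling. A cell is \emph{marked} if its
entry is nonzero, and $x^\sigma$ is the product of $x_{\sigma(c)}$ over the marked cells.
An ordered pair of cells $(c,c')$ is \emph{inverted} if $\sigma(c)>\sigma(c')$ or
$\sigma(c')=0$. A cell $c$ is a \emph{descent} if there is a cell $c'$ directly below it
and $(c,c')$ is inverted. The cell $(i,j)$ is \emph{attacked} by the cells $(i,j')$ with
$j'<j$ and by the cells $(i+1,j')$ with $j'>j$. Put
\[
 \maj(\sigma)=\sum_{c\text{ descent}}(\leg(c)+1),\qquad
 \inv(\sigma)=\#\{(c,c')\text{ inverted}: c\text{ attacks }c'\}-\sum_{c\text{ descent}}\arm(c).
\]

\begin{thm}[{\cite[Theorem 2.2 and Proposition 4.3]{HHL05}}]\label{thm:HHL}
We have
\[
 e_{|\mu|-m}^\perp\Ht_\mu=\sum_\sigma q^{\inv(\sigma)}t^{\maj(\sigma)}x^\sigma,
\]
where $\sigma$ runs over the fillings of $\mu$ with exactly $m$ marked cells.
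\end{thm}

This is the superized HHL formula with a single negative letter, written $0$ and placed
below all positive letters. Indeed, the superization of $f$ with one negative variable
$y$ is $\sum_N y^Ne_N^\perp f$.

\section{Proof of Theorem~\ref{thm:main} (a) and (b)}\label{sec:ab}

\subsection{Technical lemmas}
This section streamlines \cite[Section 3]{KO24}. All that we need from the GHT identity,
here and later, is its leading term.

\begin{lem}\label{lem:lead}
For each $m\ge0$ there is a function $E_m[X;Y]$, symmetric of degree $m$ in $X$ and
symmetric of degree less than $m$ in $Y$, such that for every partition $\mu$,
\[
 T_\mu^{-1}\,e_{|\mu|-m}^\perp\Ht_\mu=\nabla h_m[X\overline{B}_\mu]+E_m[X;\overline{B}_\mu].
\]
\end{lem}

\begin{proof}
The component of degree $m$ in $\Ht_\mu[X+1]$ is $h_{|\mu|-m}^\perp\Ht_\mu$. By
orthogonality and Theorem~\ref{thm:GHT}, it is the value at $Y=B_\mu$ of
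\[
 \sum_{\nu\vdash m}\Pi'_{\Ht_\nu}[MY-1]\,\frac{\Ht_\nu[X]}{w_\nu}.
\]
This expression does not involve $\mu$. Its component of top degree in $Y$ is
$\sum_\nu T_\nu^{-1}\Ht_\nu[MY]\Ht_\nu[X]/w_\nu=\nabla^{-1}e_m[XY]$, by
\eqref{eq:standard}. Now apply $\omega$ in $X$ and invert $q$ and $t$. This operation
exchanges $h$ with $e$ and $B_\mu$ with $\overline{B}_\mu$. By \eqref{eq:standard} it
sends $\Ht_\mu$ to $T_\mu^{-1}\Ht_\mu$, so it also exchanges $\nabla^{-1}$ with $\nabla$.
\end{proof}

The second lemma and its proof are those of \cite[Lemma 3.2]{KO24}.

\begin{lem}\label{lem:laplace}
Let $z_1,\dots,z_n$ be distinct, let $\lambda\subseteq R(n,k)$, and let
$|\nu|\le|\tilde\lambda|$. Then
\[
 \sum_{S\in\binom{[n]}{k}}\frac{s_\lambda[z_S]\,s_\nu[z_{S^c}]}{\prod_{i\in S,\,j\in S^c}(z_j-z_i)}
 =(-1)^{|\lambda|}\delta_{\nu,\tilde\lambda}.
\]
\end{lem}

\begin{proof}
Both sides vanish if $\nu$ has more than $n-k$ parts. Otherwise let
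\[
 \kappa=(\nu_1+n-k-1,\dots,\nu_{n-k},\ \lambda_1+k-1,\dots,\lambda_k).
\]
By the bialternant formula and Laplace expansion along the first $n-k$ rows, the sum is
$\det(z_j^{\kappa_i})/\det(z_j^{n-i})$. The entries of $\kappa$ add up to at most
$\binom n2$, so the numerator vanishes unless they are a permutation of $0,\dots,n-1$.
This happens exactly when $\nu=\tilde\lambda$ \cite[I (1.7)]{Mac95}. In that case
$\lambda_i+k-i$ exceeds exactly $\lambda_i$ of the entries before it, so the quotient is
$(-1)^{|\lambda|}$.
\end{proof}

\subsection{Proof of (a) and (b)}
Write $N=|\mu|-k-m$. If $m<0$, then $e_N^\perp\I_{\mu,\lambda,k}=0$ for degree reasons,
so let $0\le m\le|\tilde\lambda|$. We have
\[
 \overline{B}_{\mu^S}=\overline{B}_{\mu^{[n]}}+z_{S^c},\qquad
 T_{\mu^S}\prod_{j\in S^c}z_j=T_{\mu^{[n]}}.
\]
Apply Lemma~\ref{lem:lead} to $\mu^S$ and expand in Schur functions of $z_{S^c}$:
\[
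 T_{\mu^{[n]}}^{-1}\Big(\prod_{j\in S^c}z_j\Big)\,e_N^\perp\Ht_{\mu^S}
 =\sum_{|\nu|\le m}s_\nu[z_{S^c}]\,F_\nu[X].
\]
The $F_\nu$ do not depend on $S$. For $|\nu|=m$ we have $F_\nu=\nabla s_\nu$, because
$h_m[XY]=\sum_{\nu\vdash m}s_\nu[X]s_\nu[Y]$. Substitute this into \eqref{eq:I}. By
Lemma~\ref{lem:laplace}, $T_{\mu^{[n]}}^{-1}e_N^\perp\I_{\mu,\lambda,k}$ is $0$ if
$m<|\tilde\lambda|$ and is $\nabla s_{\tilde\lambda}$ if $m=|\tilde\lambda|$. \qed

\section{Loehr--Warrington formula}\label{sec:LW}

\subsection{Chains and tableaux}\label{sub:LW}
We use the tableau form of $\LW_\lambda$ from \cite[Section 4.1]{KO24}, but place its
poset on the real line. Identify $(a,b)\in\mathbb{Z}_{\ge0}\times\mathbb{Z}_{\ge1}$ with
the number $a+\frac1{b+1}$, said to have \emph{level} $a$ and \emph{label} $b$. Let $\PP$
be the set of these numbers. The order on $\PP$ is
\[
 u\prec w\iff w\ge u+1.
\]
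Thus $(a,b)\prec(a',b')$ if and only if $a'>a+1$, or $a'=a+1$ and $b\ge b'$. A
\emph{chain} is a finite set of real numbers any two of which differ by at least $1$. For
finite multisets $A,A'$ of real numbers, put
\[
 \dinv(A,A')=\#\{(u,w)\in A\times A':0<w-u<1\}.
\]
In $\PP$, the pair $u=(a,b)$, $w=(a',b')$ is counted when $a'=a$ and $b>b'$, or when
$a'=a+1$ and $b<b'$. For a tuple $L=(L_1,\dots,L_r)$ of multisets in $\PP$, let
$\dinv(L)=\sum_{i<j}\dinv(L_i,L_j)$, let $\area(L)$ be the sum of all levels, and let
$x^L$ be the product of $x_b$ over all labels $b$.

Fix $\lambda\subseteq R(n,k)$ with Durfee square of side $s$, and put
$p_i=\lambda_i+k-i$ for $1\le i\le k$. Then $p_i\ge k$ exactly when $i\le s$. Define
\[
 \adj(\lambda)=\sum_{i=1}^s(\lambda_i-i)=\sum_{i=1}^s(p_i-k).
\]
Let $v_1\le\dots\le v_n$ be the rearrangement of $(p_1,\dots,p_k,k,k+1,\dots,n-1)$. It
consists of $p_k<\dots<p_{s+1}$, followed by $k,\dots,n-1$ with each of $p_s,\dots,p_1$
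written twice. Call column $j$ \emph{free} if $j\le k-s$, a \emph{pivot} if
$v_j=v_{j+1}$, and \emph{raised} otherwise. Every chain in $\PP$ is \emph{admissible} for
a free column. A chain is admissible for a pivot if it has an element of level $0$, and
for a raised column if it has none.

Put $\beta_j=s+j-v_j$. Since $\beta_j-\beta_{j-1}=1-(v_j-v_{j-1})$,
\begin{equation}\label{eq:step}
 \text{if $\beta_j>\beta_{j-1}$, then $\beta_j=\beta_{j-1}+1$, column $j-1$ is a pivot,
 and column $j$ is raised.}
\end{equation}
Consider the diagram whose $j$-th column occupies the rows $\beta_j,\dots,s$. Let
$\mathcal T(\lambda)$ be the set of its fillings $T$ by elements of $\PP$ in which each
column is an admissible chain increasing upward, and $T(i,j-1)\not\succ T(i,j)$ whenever
both cells exist. Regarding $T$ as the tuple of its columns, define
\[
 \LW_\lambda=q^{\adj(\lambda)}\sum_{T\in\mathcal T(\lambda)}q^{\dinv(T)}t^{\area(T)}x^T.
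\]
The rows of $T$, read from right to left, list the area sequences and labels of the
nested Dyck paths of \cite{LW08}.

\begin{example}
Let $\lambda=(2)$, $n=3$ and $k=1$. Then $v=(1,2,2)$ and $\beta=(1,1,2)$. A tableau is a
single row with entries $(1,b),(0,b')$, where $b>b'$. Hence
$\LW_{(2)}=qt\,e_2=-\nabla s_2$.
\end{example}

\begin{rmk}
In the definition of $\mathcal T(\lambda)$ in \cite{KO24}, the conditions on pivot and
raised columns are printed the other way around. This is a misprint, since it would give
$\LW_{(1)}=\frac{t}{1-t}s_1$. Our definition agrees with Figure~1 and the matrix
$W(\lambda)$ of that paper.
\end{rmk}

\subsection{Jacobi--Trudi type formula}
Let $\mathcal A$ be the space of possibly infinite $\mathbb{Q}(q)$-linear combinations of
symbols $y^A$, where $A$ is a finite multiset in $\PP$. Define
\[
 y^Ay^{A'}=q^{\dinv(A,A')}y^{A\uplus A'},\qquad \ev(y^A)=t^{\area(A)}x^A.
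\]
The product is associative because $\dinv$ is additive in each argument. The map $\ev$ is
linear but not multiplicative. It extends to infinite sums because only finitely many $A$
give the same monomial. For a tuple $L$ we have
\begin{equation}\label{eq:ev}
 \ev(y^{L_1}\cdots y^{L_r})=q^{\dinv(L)}t^{\area(L)}x^L.
\end{equation}
Let $\hh_a$ be the sum of $y^L$ over the chains $L\subset\PP$ of size $a$. Write
$\hh_a=\hb_a+\hr_a$, where $\hb_a$ collects the chains with an element of level $0$. All
three are zero for $a<0$, and $\hb_0=0$. Left multiplication by these elements gives the
operators of \cite{KO24}; see \cite{FG98,Hwa22} for the general method of noncommutative
symmetric functions.

The next lemma is the involution of Shareshian and Wachs \cite{SW16}.

\begin{lem}\label{lem:flip}
There is an involution $(L,L')\mapsto(K,K')$ on pairs of chains of real numbers with
\[
 K\uplus K'=L\uplus L',\qquad |K|=|L'|,\qquad |K'|=|L|,\qquad \dinv(K,K')=\dinv(L,L').
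\]
\end{lem}

\begin{proof}
List $L\uplus L'$ in weakly increasing order, and cut the list into blocks wherever two
consecutive terms differ by at least $1$. Inside a block the terms alternate between $L$
and $L'$. So only consecutive terms of a block can contribute to $\dinv$, and a common
element of $L$ and $L'$ forms a block of length two. Exchange the roles of $L$ and $L'$ in
every block of odd length. The result is a pair of chains with the same blocks. The sizes
are exchanged, because an even block takes equally many terms from each chain. A block of
length $2e+1$ contributes $e$ to $\dinv$ both before and after the exchange.
\end{proof}

Let $\theta_1,\dots,\theta_n$ be generators of an exterior algebra, commuting with
$\mathcal A$, and put $\theta=\theta_1\cdots\theta_n$. For an integer $a$, define
\[
 \psi_a=\sum_{i=1}^n\theta_i\,\hh_{a+1-i},\qquad
 \bar\psi_a=\sum_{i=1}^n\theta_i\,\hb_{a+1-i},\qquad
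 \hat\psi_a=\sum_{i=1}^n\theta_i\,\hr_{a+1-i}.
\]
A product of $n$ such elements is $\theta$ times a determinant, in which the factors of
each term are multiplied in the order of the columns. Let $\Psi_\lambda$ be the product
whose $j$-th factor is $\psi_{v_j}$, $\bar\psi_{v_j}$ or $\hat\psi_{v_j}$, according as
column $j$ is free, a pivot or raised. The following formula is from
\cite[Section 4.2]{KO24}, and the proof is a version of Gasharov's involution
\cite{Gas96}.

\begin{proposition}\label{prop:JT}
The coefficient of $\theta$ in $\Psi_\lambda$ is sent by $\ev$ to
$q^{-\adj(\lambda)}\LW_\lambda$.
\end{proposition}

\begin{proof}
The coefficient is the sum of $\sgn(\pi)\,y^{L_1}\cdots y^{L_n}$ over all
$\pi\in\mathfrak S_n$ and all admissible chains $L_j$ of size $v_j+1-\pi(j)$. Write $L_j$
upward in column $j$, starting in row $\beta_j$. It ends in row
$\tau_j=s+j-\pi(j)\ge\beta_j-1$. Let $A(i,j)$ be the entry in the cell $(i,j)$, and put
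$A(i,j)=\infty$ for $i>\tau_j$. Call an occupied cell $(i,j)$ \emph{bad} if $j\ge2$,
$i\ge\beta_{j-1}$ and $A(i,j-1)\ge A(i,j)+1$.

Suppose that no cell is bad. The row $i=\tau_{j-1}+1$ satisfies $i\ge\beta_{j-1}$. It also
satisfies $i\ge\beta_j$, by \eqref{eq:step} and because a pivot column is nonempty. If
$\tau_j\ge i$, the cell $(i,j)$ would therefore be bad. Hence $\tau_j\le\tau_{j-1}$ for
all $j$, which forces $\pi=\mathrm{id}$. So the arrays without bad cells are exactly the
elements of $\mathcal T(\lambda)$. By \eqref{eq:ev}, it remains to cancel the others.

Let $(r,c)$ be the rightmost bad cell in the lowest row that has one, and put $w=A(r,c)$.
We claim that $A(r-1,c-1)<w$ if $r>\beta_{c-1}$. If $r>\beta_c$, then $(r-1,c)$ is occupied
and not bad, so $A(r-1,c-1)<A(r-1,c)+1\le w$. If $r=\beta_c$, then \eqref{eq:step} shows
that $A(r-1,c-1)$ is the bottom entry of a pivot column and that $w$ lies in a raised
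column, so $A(r-1,c-1)<1<w$.

It follows that every entry of columns $c-1$ and $c$ is either \emph{low}, meaning at most
$w$, or \emph{high}, meaning at least $w+1$. The low entries fill column $c-1$ up to row
$r-1$ and column $c$ up to row $r$. Keep them in place, and apply Lemma~\ref{lem:flip} to
the two chains of high entries. Because of the gap between $w$ and $w+1$, the new columns
are chains and $y^{L_{c-1}}y^{L_c}$ is unchanged. They are admissible, since no element of
level $0$ has moved. Their top rows are $\tau_c-1$ and $\tau_{c-1}+1$, so $\pi(c-1)$ and
$\pi(c)$ are exchanged and the sign is reversed.

Nothing has changed below row $r$, or in row $r$ from column $c$ onward, and $(r,c)$ is
still bad. So the new array selects the same cell, and the map is an involution.
\end{proof}

\subsection{Reformulation of the determinant}
We now move the pivot columns to the left. The fourth relation in the proof below and the
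resulting determinant identity are due to Kim and Oh \cite[Sections 4.3--4.4]{KO24}. We
get the relation from Lemma~\ref{lem:flip} by adjoining one point to $\PP$. The rest is a
straightening argument of the kind used for $q$-wedges \cite{KMS95}.

\begin{lem}\label{lem:move}
For integers $a\le p$,
\[
 \psi_p\;\hat\psi_a\hat\psi_{a+1}\cdots\hat\psi_p
 =(-q)^{p-a}\,\hat\psi_a\cdots\hat\psi_{p-1}\,\bar\psi_p\,\hat\psi_p.
\]
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:flip} to the pairs of chains in $\PP$ of sizes $(d,c)$ whose union has
no element of level $0$, and then to those whose union has exactly one. This shows that
$\hr_d\hr_c$ and $\hb_d\hr_c+\hr_d\hb_c$ are symmetric in $c$ and $d$. Next apply it to
the pairs of chains in $\PP\cup\{0\}$ of sizes $(d+1,c+1)$ whose union contains $0$ once and
has exactly one element in the interval $(0,1)$. These two elements lie in different
chains. The point $0$ contributes $1$ to $\dinv$ if it lies in the first chain, and nothing
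otherwise. Deleting it shows that $\hb_{d+1}\hr_c+q\,\hr_d\hb_{c+1}$ is symmetric as well.

Since the $\theta_i$ anticommute, these three symmetries give, for all integers $c,d$,
\begin{align}
 \hat\psi_d\hat\psi_c&=-\hat\psi_c\hat\psi_d,\label{eq:R0}\\
 \bar\psi_d\hat\psi_c+\hat\psi_d\bar\psi_c
 &=-(\bar\psi_c\hat\psi_d+\hat\psi_c\bar\psi_d),\label{eq:R1}\\
 \bar\psi_{d+1}\hat\psi_c+q\,\hat\psi_d\bar\psi_{c+1}
 &=-(\bar\psi_{c+1}\hat\psi_d+q\,\hat\psi_c\bar\psi_{d+1}).\label{eq:R2}
\end{align}
By \eqref{eq:R0}, we may replace $\psi_p$ by $\bar\psi_p$ in the statement, and we may
reverse the order of $\hat\psi_a,\dots,\hat\psi_{p-1}$ on both sides. So it suffices to
prove
$\bar\psi_p\,\hat\psi_{p-1}\cdots\hat\psi_a=(-q)^{p-a}\hat\psi_{p-1}\cdots\hat\psi_a\,\bar\psi_p$.
By downward induction on $a$, this follows from
\begin{equation}\label{eq:goal}
 \Omega\,(\bar\psi_p\hat\psi_a+q\,\hat\psi_a\bar\psi_p)=0
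 \qquad\text{for $a<p$, where }\Omega=\hat\psi_{p-1}\cdots\hat\psi_{a+1}.
\end{equation}
For $a=p-1$, this is \eqref{eq:R2} with $c=d=a$. Let $a<p-1$, and put
$g(c)=\Omega\,\bar\psi_{a+p-c}\,\hat\psi_c$. Since $\Omega\hat\psi_c=0$ for $a<c<p$,
multiplying \eqref{eq:R1} and \eqref{eq:R2} on the left by $\Omega$ gives
\[
 g(c)=-g(a+p-c)\quad(a<c<p),\qquad g(c)=-g(a+p-1-c)\quad(a<c<p-1).
\]
Together these give $g(c)=g(c+1)$ for $a<c<p-1$. So $g$ is constant on $a<c<p$, and the
first relation makes the constant zero. Finally, \eqref{eq:R2} with $(c,d)=(a,p-1)$ shows
that the left side of \eqref{eq:goal} equals $-g(p-1)=0$.
\end{proof}

Apply Lemma~\ref{lem:move} with $a=k$ and $p=p_1,p_2,\dots,p_s$ in turn to the left side
of the identity below. Since the $p_i$ decrease, $\psi_{p_i}$ is directly followed by
$\hat\psi_k\cdots\hat\psi_{p_i}$ when its turn comes. We obtain
\begin{equation}\label{eq:reform}
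 \psi_{p_k}\cdots\psi_{p_1}\;\hat\psi_k\hat\psi_{k+1}\cdots\hat\psi_{n-1}
 =(-q)^{\adj(\lambda)}\,\Psi_\lambda.
\end{equation}

\section{Macdonald polynomials with long columns}\label{sec:long}

In this section we prove Theorem~\ref{thm:chain}. The passage from fillings with few marked
cells to chains, and the count of attacking pairs, are modeled on
\cite[Section 6.3]{KO24}. The difference is that a limit removes all unwanted fillings, so
no cancellation has to be organized.

Let $Z=z_1+\dots+z_r$ be a new alphabet. By comparing coefficients of
$z_1^{\alpha_1}\cdots z_r^{\alpha_r}$, Theorem~\ref{thm:chain} follows from
\begin{equation}\label{eq:kernel}
 \nabla h_m\Big[\frac{XZ}{1-t}\Big]
 =\sum_{L}q^{\dinv(L)}t^{\area(L)}x^L\prod_{j=1}^r z_j^{|L_j|},
\end{equation}
where $L$ runs over $r$-tuples of chains in $\PP$ of total size $m$. Both sides are
polynomials in $z_1,\dots,z_r$. It is enough to compare them at the points
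\[
 z_j=q^{1-j}t^{-\gamma_j},\qquad
 \text{for integers }\gamma_1\ge\dots\ge\gamma_r\ge0.
\]
Indeed, $z_1$ takes infinitely many values while $z_2,\dots,z_r$ stay fixed, and we can
induct on the number of variables.

Fix such a point. Let $\mu$ be the partition with $r$ columns, of heights
$\ell+1+\gamma_1,\dots,\ell+1+\gamma_r$, and put
\[
 G_\ell=t^{\ell m}\,T_\mu^{-1}\,e_{|\mu|-m}^\perp\Ht_\mu.
\]
We show that $G_\ell$ tends to each side of \eqref{eq:kernel} as $\ell\to\infty$.

\subsection{The limit of the GHT identity}
We have
\[
 t^\ell\,\overline{B}_\mu=\sum_{j=1}^r q^{1-j}\big(t^{-\gamma_j}+t^{1-\gamma_j}+\dots+t^\ell\big).
\]
So if $f$ is homogeneous of degree $d$, then $t^{\ell d}f[\overline{B}_\mu]$ tends to
$f[Z/(1-t)]$. Multiply Lemma~\ref{lem:lead} by $t^{\ell m}$. The term $E_m$ has degree less
than $m$ in $\overline{B}_\mu$, so it tends to zero. Hence $G_\ell$ tends to the left side
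of \eqref{eq:kernel}.

\subsection{The limit of the HHL formula}
In the zero filling every pair of cells is inverted. It has
$\maj=\sum_j\binom{\mu'_j}2$ and $\inv=\sum_i\binom{\mu_i}2$, so its weight is $T_\mu$. We
compare every other filling with this one. By Theorem~\ref{thm:HHL}, a filling $\sigma$
with $m$ marked cells contributes to $G_\ell$ the term
\begin{equation}\label{eq:term}
 t^{\ell m}\,x^\sigma\,q^{-\#\{(c,c')\text{ not inverted}\,:\,c\text{ attacks }c'\}}
 \prod_{c}q^{\arm(c)}t^{-\leg(c)-1},
\end{equation}
where the product is over the cells above the first row that are not descents. Each such
cell lies directly above a marked cell. Call a marked cell \emph{good} if the cell directly
above it exists and is not a descent.

Distribute $t^{\ell m}$ by giving $t^\ell$ to each marked cell. For a good cell $(i,j)$, the
cell above has $\leg+1=\ell+1+\gamma_j-i$. So the exponent of $t$ in \eqref{eq:term} is a
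sum over the marked cells, in which
\[
 \text{a good cell $(i,j)$ contributes $i-1-\gamma_j$, and any other marked cell
 contributes $\ell$.}
\]
Call $\sigma$ \emph{regular} if all its marked cells are good and lie in the first $\ell$
rows. If $\sigma$ is not regular, some marked cell contributes at least $\ell-\gamma_1$,
and every other one at least $-\gamma_1$. The exponent is then at least $\ell-m\gamma_1$,
so these fillings disappear in the limit.

Given a filling with all marked cells in the first $\ell$ rows, let
$L_j=\{(i-1,\sigma(i,j)):(i,j)\text{ marked}\}\subset\PP$. A marked cell is good exactly
when the entry above it is at most its own. So regular fillings correspond bijectively to
$r$-tuples of chains of total size $m$ with all levels less than $\ell$. For a regular
filling, $x^\sigma=x^L$, and the exponent of $t$ is $\area(L)-\sum_j\gamma_j|L_j|$.

It remains to find the exponent of $q$. A marked cell $(i,j)$ is attacked by
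$(j-1)+(r-j)=r-1$ cells. Among the resulting $m(r-1)$ pairs $(c,c')$, the inverted ones are
those with $\sigma(c)>\sigma(c')>0$, and these are the pairs counted by $\dinv(L)$. Pairs
with $c'$ unmarked are always inverted. Finally, the cell above $(i,j)$ has arm $r-j$. The
exponent of $q$ is therefore
\[
 \dinv(L)-m(r-1)+\sum_j(r-j)|L_j|=\dinv(L)+\sum_j(1-j)|L_j|.
\]
Thus \eqref{eq:term} equals $q^{\dinv(L)}t^{\area(L)}x^L\prod_jz_j^{|L_j|}$, and $G_\ell$
tends to the right side of \eqref{eq:kernel}. This proves Theorem~\ref{thm:chain}. \qed

\section{Proof of Theorem~\ref{thm:main} (c)}\label{sec:c}

By part (b), it suffices to prove Corollary~\ref{cor:LW} for an arbitrary
$\lambda\subseteq R(n,k)$ and then apply it to $\tilde\lambda\subseteq R(n,n-k)$.

We first extend Theorem~\ref{thm:chain} to products containing factors $\hr_a$. The map
$L\mapsto L+1$ is a bijection from the chains in $\PP$ to the chains in $\PP$ with no
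element of level $0$. It keeps the labels and adds $|L|$ to the area. Since $0<w-u<1$ is
equivalent to $0<(u+1)-w<1$, we have $\dinv(A,L+1)=\dinv(L,A)$ for every multiset $A$. Hence
\[
 \ev(F\,\hr_a)=t^a\ev(\hh_a\,F)\qquad\text{for all }F\in\mathcal A.
\]
This is the familiar cycling symmetry of LLT polynomials, and a similar shift is used in
\cite{KO26a}. Apply it $n-k$ times, and then use \eqref{eq:ev} and
Theorem~\ref{thm:chain}. For all integers $\alpha_1,\dots,\alpha_n$ we get
\begin{equation}\label{eq:mixed}
 \ev\big(\hh_{\alpha_1}\cdots\hh_{\alpha_k}\hr_{\alpha_{k+1}}\cdots\hr_{\alpha_n}\big)
 =\nabla\Big(\prod_{j\le k}h_{\alpha_j}\Big[\frac{X}{1-t}\Big]
 \prod_{j>k}h_{\alpha_j}\Big[\frac{tX}{1-t}\Big]\Big).
\end{equation}

Now take the coefficient of $\theta$ in \eqref{eq:reform} and apply $\ev$. By
Proposition~\ref{prop:JT}, the right side gives $(-1)^{\adj(\lambda)}\LW_\lambda$. By
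\eqref{eq:mixed}, the left side gives $\nabla\det W$, where $W$ is the $n\times n$ matrix of
ordinary symmetric functions
\[
 W_{ij}=\begin{cases}
 h_{\lambda_{k+1-j}+j-i}\big[\frac{X}{1-t}\big]&\text{if }j\le k,\\[4pt]
 h_{j-i}\big[\frac{tX}{1-t}\big]&\text{if }j>k.
 \end{cases}
\]
Since $\frac{X}{1-t}=\frac{tX}{1-t}+X$ and $\lambda_{k+1-j}+j\le n$ for $j\le k$, we have
$W=UV$, where
\[
 U_{ij}=h_{j-i}\Big[\frac{tX}{1-t}\Big],\qquad
 V_{ij}=\begin{cases}
 h_{\lambda_{k+1-j}+j-i}[X]&\text{if }j\le k,\\
 \delta_{ij}&\text{if }j>k.
 \end{cases}
\]
The matrix $U$ is unitriangular. The determinant of $V$ is that of its upper left
$k\times k$ block. Reversing the order of the rows and of the columns turns this block into
the Jacobi--Trudi matrix $(h_{\lambda_j-j+i})$. Hence $\det W=s_\lambda$, and
\[
 \nabla s_\lambda=(-1)^{\adj(\lambda)}\LW_\lambda.
\]
This completes the proofs of Corollary~\ref{cor:LW} and Theorem~\ref{thm:main}. \qed

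\end{document}
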